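\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}

\title[Length products without minimal hypersurfaces]{The length product inequality for tori without minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof, using only volumes of open sets, of the theorem of Balacheff and Karam which bounds the length product of $m$ homologically independent closed geodesics on a Riemannian $m$-torus by $m^m$ times the volume.
\end{abstract}

\maketitle

This note presents a simple proof of a Riemannian version of Minkowski's second theorem.

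\begin{theorem}\label{th:tori}
Every Riemannian metric $g$ on $\T^m$, $m\geq 2$, has closed geodesics $\gamma_1,\ldots,\gamma_m$ whose classes form a basis of $H_1(\T^m;\Z_2)$, and hence are also independent over $\Z$, such that
$$
\prod_{i=1}^{m} \ell_g(\gamma_i)\leq m!\cdot \vol(\T^m,g)\leq m^m\cdot \vol(\T^m,g).
$$
\end{theorem}

If $(M,g)$ is a closed Riemannian manifold and $\zeta\in H^1(M;\Z_2)$ is non-zero, let $L(\zeta)$ be the infimum of the lengths of the closed curves on which $\zeta$ does not vanish. This number is positive, because short loops are contractible. Theorem \ref{th:tori} is a consequence of a general inequality for these lengths.

\begin{theorem}\label{th:cup}
On a closed Riemannian manifold $(M,g)$ of dimension $m\geq 1$, any classes $\zeta_1,\ldots,\zeta_m\in H^1(M;\Z_2)$, distinct or not, with $\zeta_1\cup\ldots\cup\zeta_m\neq 0$ satisfy
$$
\prod_{i=1}^m L(\zeta_i)\leq m!\cdot \vol(M,g).
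$$
\end{theorem}

Both theorems are due to Balacheff and Karam \cite{BK16}, with the constant $m^m$. The constant $m!$ was obtained by Nakamura \cite{Nak13} for equal lengths, and in general by Avvakumov, Balitskiy, Hubard and Karasev \cite[\S4]{ABHK}, who also treat polyhedra and integer coefficients. Following Guth \cite{Gut10}, these proofs descend through nearly minimal hypersurfaces or subpolyhedra of decreasing dimension, which must be cut and pasted along metric spheres while being kept regular. We use instead open subsets of $M$ itself. Exact minimizers then exist, and cutting and pasting amounts to taking the maximum of two functions. No submanifolds, Poincar\'e duality, curve factoring, smoothing or coarea formula are needed.

The idea of successive minimization is Guth's, and the factor $2$ in Lemma \ref{lem:growth} is Nakamura's. Our use of coverings and of the cup product, as well as the final recursion, are modelled on the count of vertices of simplicial complexes in \cite[\S3]{ABHK}. That count builds on the method of Papasoglu \cite{Pap20} and Nabutovsky \cite{Nab22}, and a related one for graphs goes back to \cite{KST84}. What appears to be new is to run such a count directly on the Riemannian volume. The initial value is supplied by Lemma \ref{lem:start}, a localized form of Besicovitch's argument for the cube \cite{Bes52}.\\

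Let us first recall from \cite{BK16} why Theorem \ref{th:cup} implies Theorem \ref{th:tori}. For $k=1,\ldots,m$ let $\gamma_k$ be a shortest closed curve whose class in $H_1(\T^m;\Z_2)$ is not in the span of $[\gamma_1],\ldots,[\gamma_{k-1}]$. It exists by the Arzel\`a--Ascoli theorem and is a closed geodesic. Let $(\zeta_k)$ be the basis dual to $([\gamma_k])$. As $\zeta_k$ vanishes on the above span but not on $\gamma_k$, we have $L(\zeta_k)=\ell_g(\gamma_k)$. As $H^*(\T^m;\Z_2)$ is the exterior algebra on $H^1(\T^m;\Z_2)$, we have $\zeta_1\cup\ldots\cup\zeta_m\neq 0$, and Theorem \ref{th:cup} applies.\\

We now prove Theorem \ref{th:cup}. Passing to a component on which the cup product is non-zero, we may assume that $M$ is connected. Write $L_i:=L(\zeta_i)$ and number the classes so that $L_1\leq\ldots\leq L_m$. All balls $B(x,r)$ are open. Let $M_i\to M$ be the Riemannian double cover defined by $\zeta_i$. A function on $M_i$ is \emph{odd} if the deck involution changes its sign; its absolute value is then a function on $M$. The topology enters through two standard facts.

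\begin{itemize}
\item[(a)] \emph{The cover $M_i$ is trivial over every ball $B(x,L_i/2)$.} Indeed, the two lifts of $x$ are at distance at least $L_i$, so the preimage of the ball consists of two disjoint balls exchanged by the involution. After choosing one of them, we identify odd functions over $B(x,L_i/2)$ with ordinary functions on $B(x,L_i/2)$.

\item[(b)] \emph{Any continuous odd functions $f_i:M_i\to\R$, $i=1,\ldots,m$, have a common zero in $M$.} Indeed, over $V_i:=\{|f_i|>0\}$ the sign of $f_i$ selects a sheet, so $\zeta_i$ comes from $H^1(M,V_i;\Z_2)$. The non-zero cup product therefore comes from $H^m(M,\bigcup_i V_i;\Z_2)$, which forces $\bigcup_i V_i\neq M$.
\end{itemize}

Fix a positive integer $n$, which will tend to infinity, and set $\eps_i:=L_i/(2n)$. Let $\mathcal F_i$ be the set of odd $(2/\eps_i)$-Lipschitz functions $M_i\to[-1,1]$. The \emph{wall} of $f\in\mathcal F_i$ is the open set
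$$
W(f):=\{|f|<1\}\subset M.
$$
We define open sets $M=A_m\supset\ldots\supset A_0$ as follows. For $k=m,\ldots,1$, choose $f_k\in\mathcal F_k$ which minimizes $\vol(A_k\cap W(f))$ among all $f\in\mathcal F_k$, and put
$$
A_{k-1}:=A_k\cap W(f_k).
$$
The minimum is attained: $\mathcal F_k$ contains $0$ and is compact for uniform convergence by the Arzel\`a--Ascoli theorem, and $f\mapsto\vol(A_k\cap W(f))$ is lower semicontinuous by Fatou's lemma.

The first lemma is the only place where minimality is used.

\begin{lemma}\label{lem:growth}
If $z\in M$, $1\leq k\leq m$ and $0<r<L_k/2-\eps_k$, then
$$
\vol\big(A_k\cap B(z,r+\eps_k)\big)\geq \vol\big(A_k\cap B(z,r)\big)+2\vol\big(A_{k-1}\cap B(z,r)\big).
$$
\end{lemma}

\begin{proof}
Let $h$ be equal to $1$ on $B(z,r)$, to $1-2(d_g(z,\cdot)-r)/\eps_k$ on the shell $S:=B(z,r+\eps_k)\setminus B(z,r)$, and to $-1$ elsewhere. Using (a), define on $B(z,L_k/2)$
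$$
f^+:=\max(f_k,h),\qquad f^-:=\min(f_k,-h).
$$
Both functions agree with $f_k$ outside $B(z,r+\eps_k)$, so they extend by $f_k$ to elements of $\mathcal F_k$.

When $f_k$ is replaced by $f^+$ or by $f^-$, the wall loses all its points in $B(z,r)$ and can gain points only in $S$. By minimality, in each case the points gained in $A_k$ have volume at least $\vol(A_{k-1}\cap B(z,r))$. No point is gained in both cases, since $f^+=1$ where $f_k=1$, and $f^-=-1$ where $f_k=-1$. Hence $\vol(A_k\cap S)\geq 2\vol(A_{k-1}\cap B(z,r))$.
\end{proof}

The second lemma says that, near some point, the intersection $A_0$ of the walls is at least nearly as large as a box with sides $\eps_1,\ldots,\eps_m$.

\begin{lemma}\label{lem:start}
For each $\theta\in(0,1)$ there is a positive integer $q$ such that, for every $n>q$, some $z\in M$ satisfies
$$
\vol\big(A_0\cap B(z,q\eps_1)\big)\geq\theta^m\eps_1\cdots\eps_m.
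$$
\end{lemma}

\begin{proof}
As $M$ is compact, there is $c>0$ such that $\vol B(x,r)\geq cr^m$ for all $x\in M$ and $0<r\leq L_1$. Put $\rho:=(1-\theta)\eps_1/2$. The ratio $\eps_1\cdots\eps_m/\rho^m$ does not depend on $n$, so we can fix $q$, independently of $n$, with $qc\rho^m\geq\eps_1\cdots\eps_m$. Let $n>q$ and suppose that the inequality of the lemma fails for every $z$. Consider a connected component $C$ of the open set
$$
U:=\{|f_1|<\theta,\ldots,|f_m|<\theta\}\subset A_0
$$
and a point $z\in C$.

We claim that $C\subset B(z,q\eps_1)$. Otherwise $C$ contains points at distances $0,\eps_1,\ldots,(q-1)\eps_1$ from $z$. The $q$ balls of radius $\rho$ around them are disjoint and lie in $B(z,q\eps_1)$. They also lie in $A_0$, because $\theta+2\rho/\eps_i\leq1$ for all $i$. Their total volume is at least $\eps_1\cdots\eps_m$, contrary to our assumption.

Thus $\vol C<\theta^m\eps_1\cdots\eps_m$ and $\overline C\subset B(z,L_1/2)$. By (a) we may view $F:=(f_1,\ldots,f_m)$ as a map from this ball to $\R^m$. It sends $C$ into the cube $Q:=(-\theta,\theta)^m$ and $\partial C$ into $\partial Q$. The measure of the image of a Lipschitz map is at most the integral of its absolute Jacobian \cite[\S3.3]{EG92}, so Hadamard's inequality gives
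$$
\vol F(C)\leq\int_C|\det dF|\leq\frac{2^m}{\eps_1\cdots\eps_m}\vol C<(2\theta)^m=\vol Q.
$$
Hence $F(\overline C)$ misses a point $y\in Q$. On $\overline C$, compose $F$ with the radial projection from $y$ onto $\partial Q$. This leaves $F$ unchanged on $\partial C$ and removes all its zeros in $C$.

The common zeros of $f_1,\ldots,f_m$ form a compact subset of $U$, which meets only finitely many components. Modifying the functions in this way over each of these components, we obtain continuous odd functions with no common zero. This contradicts (b).
\end{proof}

To conclude, fix $\theta$, take $q$, $n>q$ and $z$ as in Lemma \ref{lem:start}, and set $\eps_0:=\eps_1$. For $0\leq k\leq m$ and $0\leq j\leq n-q-1$ put
$$
v_k(j):=\vol\big(A_k\cap B(z,(q+j)\eps_k)\big).
$$
Lemma \ref{lem:start} gives $v_0(j)\geq\theta^m\eps_1\cdots\eps_m$. Since $\eps_{k-1}\leq\eps_k$, Lemma \ref{lem:growth} gives
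$$
v_k(j+1)\geq v_k(j)+2v_{k-1}(j)\qquad\text{for } k\geq1 \text{ and } j<n-q-1.
$$
By Pascal's rule and induction on $j$, we get $v_k(j)\geq 2^k\binom{j}{k}\theta^m\eps_1\cdots\eps_m$. In particular
$$
\vol(M,g)\geq v_m(n-q-1)\geq\frac{\theta^m}{n^m}\binom{n-q-1}{m}\prod_{i=1}^m L_i.
$$
Letting $n\to\infty$ and then $\theta\to1$ yields Theorem \ref{th:cup}.

\begin{thebibliography}{ABHK21}

\bibitem[ABHK21]{ABHK}
S.~Avvakumov, A.~Balitskiy, A.~Hubard and R.~Karasev, \emph{Systolic inequalities for the number of vertices}, arXiv:2106.10429.

\bibitem[BK16]{BK16}
F.~Balacheff and S.~Karam, \emph{Length product of homologically independent loops for tori}, J. Topol. Anal. \textbf{8} (2016), 497--500.

\bibitem[Bes52]{Bes52}
A.~S.~Besicovitch, \emph{On two problems of Loewner}, J. London Math. Soc. \textbf{27} (1952), 141--144.

\bibitem[EG92]{EG92}
L.~C.~Evans and R.~F.~Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

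\bibitem[Gut10]{Gut10}
L.~Guth, \emph{Systolic inequalities and minimal hypersurfaces}, Geom. Funct. Anal. \textbf{19} (2010), 1688--1692.

\bibitem[KST84]{KST84}
H.~A.~Kierstead, E.~Szemer\'edi and W.~T.~Trotter, \emph{On coloring graphs with locally small chromatic number}, Combinatorica \textbf{4} (1984), 183--185.

\bibitem[Nab22]{Nab22}
A.~Nabutovsky, \emph{Linear bounds for constants in Gromov's systolic inequality and related results}, Geom. Topol. \textbf{26} (2022), 3123--3142.

\bibitem[Nak13]{Nak13}
K.~Nakamura, \emph{On isosystolic inequalities for $T^n$, $\R P^n$, and $M^3$}, arXiv:1306.1617.

\bibitem[Pap20]{Pap20}
P.~Papasoglu, \emph{Uryson width and volume}, Geom. Funct. Anal. \textbf{30} (2020), 574--587.

\end{thebibliography}

\end{document}
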